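# Optimal Inference for the Impact of New Risk Factors Within Survival Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new biomarker is often judged by how much it raises the concordance probability of a survival model. Heller and Devlin (2024) defined this impact, $\xi$, within a single scale transformation model, and stated that a kernel estimate of it is asymptotically normal when the new factors have nonzero coefficients. We show that the kernel estimate can fail to be root-$n$ consistent under their listed conditions, and replace it with an estimate that needs no bandwidth. When the conventional risk index has a square integrable density, we derive its distribution under null, weak and fixed effects, and show that it is efficient whenever the model fit is. We then construct a confidence interval that is valid uniformly over the coefficients and over all bounded, noncollinear risk factor distributions, including discrete and singular ones. Along every sequence of such models, its length has the smallest possible order, up to an additive term $\xi n^{-1/2}+n^{-1}$. In the regular case it agrees to first order with the Wald interval. Square integrability is shown to be the exact condition on the conventional index that guarantees root-$n$ inference.

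## 1 Introduction

Before a costly assay is added to a prognostic model, clinicians want to know how much it improves the ranking of patients by risk. The improvement is often small, and the factors already in use are often categorical or highly skewed. A confidence interval for the improvement should remain valid in these circumstances.

Heller and Devlin (2024) studied this question for two blood-based markers in metastatic prostate cancer. Because scale transformation models are generally not nested, they fitted only the enhanced model and compared the concordance probability of its risk index with that of the conventional part of the index. Their main result, Theorem 2 of that paper, states that a kernel estimate of the difference is asymptotically normal. It concerns a fixed distribution and excludes new factors with zero coefficients. It does not give the variance or address optimality.

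Related problems have been studied for other discrimination measures. Heller et al. (2017) found a weighted chi-square null distribution for the difference in areas under the ROC curve from nested binary models, and Han et al. (2017) examined the corresponding degeneracy for c-indices. Lieli and Hsu (2019) showed that an uninformative estimated index also produces a nonnormal limit. First-order theory for an estimated index is given by Hsu and Lieli (2021), under differentiability and nondegeneracy assumptions, and by Breum and Martinussen (2025), whose efficient estimates for censored data require a continuous covariate with a nonzero coefficient. Wolock et al. (2025) treat a model-free importance measure and handle the null by sample splitting, which gives intervals of length $n^{-1/2}$. Bei and Navjeevan (2026) give uniformly valid intervals for smooth functions with a vanishing gradient. The impact parameter lies outside this last theory, since it is an unknown and possibly discontinuous function of the coefficients.

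The question addressed here is how accurately the impact can be determined at any given coefficients and risk factor distribution, and whether one procedure attains that accuracy everywhere.

## 2 Concordance Probability

Let $T$ be the survival time, $X\in\mathbb R^p$ the conventional factors and $Z\in\mathbb R^q$ the new factors. Up to the horizon $\tau$, assume the scale transformation model (Cheng et al., 1995)
$$m(T)=-\beta^TX-\gamma^TZ+\epsilon .$$
The increasing function $m$ is unknown. The error is independent of $(X,Z)$ and has a known density $f$ and survival function $\bar F$. Put
$$M=m(\tau),\quad \eta=(\beta,\gamma,M)\in\mathbb R^k,\quad W=(X,Z,1),\quad R=\eta^TW,\quad U=\beta^TX .$$
Subscripts 1 and 2 denote independent patients, and a double subscript denotes a difference, as in $U_{12}=U_1-U_2$.

The concordance probability (Uno et al., 2011), its projection, and the impact parameter are
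$$\kappa=\Pr(R_1>R_2\mid T_1<T_2,T_1<\tau),\qquad \kappa^{[P]}=\Pr(U_1>U_2\mid T_1<T_2,T_1<\tau),\qquad \xi=\kappa-\kappa^{[P]} .$$
Tied indices are counted as one half. For continuous indices these are the definitions of Heller and Devlin.

Given $R_1=r$ and $R_2=s$, the precedence probability $\Pr(T_1<T_2,T_1<\tau)$ is
$$\theta(r,s)=\int_{-\infty}^0f(y+r)\bar F(y+s)\,dy .$$
Define $B(r,s)=\theta(r,s)+\theta(s,r)=1-\bar F(r)\bar F(s)$ and $d(r,s)=\theta(r,s)-\theta(s,r)$. Then
$$\frac{\partial d}{\partial r}=f(r)\bar F(s)+2\int_{-\infty}^0f(y+r)f(y+s)\,dy>0 .$$
Thus $d$ is continuously differentiable, and $d(r,s)=(r-s)\rho(r,s)$ with $\rho$ continuous and positive.

Write $B_\eta$ and $d_\eta$ for these functions at $(\eta^TW_1,\eta^TW_2)$. Averaging over the two orderings of a pair gives
$$\kappa=\frac12+\frac{E|d_\eta|}{2EB_\eta},\qquad \kappa^{[P]}=\frac12+\frac{E(d_\eta\operatorname{sgn}U_{12})}{2EB_\eta}.$$
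Therefore
$$\xi=\Xi(\eta):=\frac{EH_\eta}{EB_\eta},\qquad H_\eta=\tfrac12\{|d_\eta|-d_\eta\operatorname{sgn}(\beta^TX_{12})\}. \tag{1}$$

The data are $n$ independent right-censored observations. Their distribution $P_n$, with parameter $\eta_n$ and impact $\xi_n$, may change with $n$. A sequence $P_n$ is *admissible* if the coefficients and risk factors stay bounded, the risk factors stay away from collinearity, and the probability of follow-up to $\tau$ stays away from zero. No density is assumed for the risk factors.

We use an asymptotically linear estimate $\hat\eta$ with influence function $\phi$, asymptotic covariance $\Sigma_n$ and covariance estimate $\hat\Sigma$. The precise conditions, (C1)–(C4), are listed in the supplement and assumed throughout. They are verified there for the partial likelihood and Breslow estimates under proportional hazards, and for a moment estimate under a general error distribution with independent censoring.

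## 3 Inference for the Impact of New Factors

*3.1 Kernel Approach*

Let $\mathbb U_n$ denote the average over pairs $i\ne j$, and let $\hat r_{i,l}=\hat M+\hat\beta^Tx_i+\hat\gamma^Tz_l$. Let $\varpi_{il}\propto\exp\{-(\hat\beta^Tx_{il})^2/2h^2\}$ be weights summing to one over $l$. The estimate of Heller and Devlin is
$$\hat\xi_h=\frac1{\hat\pi}\,\mathbb U_n\Big\{I(\hat r_{i,i}>\hat r_{j,j})\,\theta(\hat r_{i,i},\hat r_{j,j})-I(\hat\beta^Tx_{ij}>0)\sum_{l,l'}\varpi_{il}\varpi_{jl'}\,\theta(\hat r_{i,l},\hat r_{j,l'})\Big\},$$
where $\hat\pi$ is root-$n$ consistent for $\pi=EB_\eta/2$. Their bandwidth conditions include $h\to0$ and $nh^2\to\infty$, and they list no smoothness condition on the risk factor distribution. Without one, their theorem fails.

**Theorem 1:**
There is a fixed model with $\beta=\gamma=1$, a binary $Z$, and a scalar $X$ whose density is bounded above and away from zero on $[-1,1]$, such that for every bandwidth sequence with $h\to0$ and $nh^2\to\infty$,
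$$n^{1/2}(\hat\xi_h-\xi)\ \xrightarrow{p}\ \infty .$$

Equation (1) shows that smoothing is unnecessary. In the spirit of the model-based estimates of Gönen and Heller (2005) and van Klaveren et al. (2016), define
$$\hat\Xi(\eta)=\frac{\mathbb U_nH_\eta}{\mathbb U_nB_\eta},\qquad \hat\xi=\hat\Xi(\hat\eta). \tag{2}$$
This estimate is never negative. The variation due to sampling the risk factors is described by
$$\psi_\eta(w)=\frac{2E\{H_\eta-\Xi(\eta)B_\eta\mid W_1=w\}}{EB_\eta},\qquad \sigma^2(\eta)=E\psi_\eta^2(W).$$
We estimate $\sigma^2(\eta)$ by
$$\hat\sigma^2(\eta)=\frac1n\sum_i\Big[\frac{2}{(n-1)\mathbb U_nB_\eta}\sum_{j\ne i}\{H_\eta-\hat\Xi(\eta)B_\eta\}(w_i,w_j)\Big]^2 .$$

*3.2 Index Density Square Integrable*

Suppose $U$ has a density $f_U$ with $\int f_U^2<\infty$. Let $Q_u$ be the distribution of $W$ given $U=u$, and let $\nu=\int (Q_u\times Q_u)f_U^2(u)\,du$. With $\chi=\frac12(\operatorname{sgn}R_{12}-\operatorname{sgn}U_{12})$, define at the true parameter
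$$g_n=\frac1{EB_\eta}\Big[E(\chi\nabla d_\eta-\xi\nabla B_\eta)-\Big(\int d_\eta\,x_{12}\,d\nu,\ 0,\ 0\Big)\Big],\qquad V_n=g_n^T\Sigma_ng_n+\sigma^2(\eta_n).$$
Also define
$$A=\frac1{EB_{(\beta,0,M)}}\int\rho(M+u,M+u)\operatorname{Var}(Z\mid U=u)f_U^2(u)\,du,\qquad a_n=\frac{|\gamma_n|}{\sqrt n}+\frac1n .$$

**Theorem 2:**
Fix $\beta$, $M$ and the risk factor distribution, and assume $\int f_U^2<\infty$. Let $\gamma_n\to\gamma$, where $U+\gamma^TZ$ has no atoms; this is automatic if $\gamma=0$. Then
$$\hat\xi-\xi_n=g_n^T(\hat\eta-\eta_n)+\frac1n\sum_i\psi_{\eta_n}(W_i)+(\hat\gamma-\gamma_n)^TA(\hat\gamma-\gamma_n)+o_p(a_n). \tag{3}$$
In particular:

(i) For a fixed distribution with $\gamma\ne0$, $\ n^{1/2}(\hat\xi-\xi)\xrightarrow{D}N(0,V)$. If $\hat\eta$ is semiparametrically efficient, so is $\hat\xi$.

(ii) If $n^{1/2}|\gamma_n|\to\infty$ and $\liminf V_n/|\gamma_n|^2>0$, then $(n/V_n)^{1/2}(\hat\xi-\xi_n)\xrightarrow{D}N(0,1)$. When $\gamma_n\to0$, the variance condition holds if $A$ is positive definite.

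(iii) If $n^{1/2}\gamma_n\to\gamma^*$ and the $\gamma$ block of $\Sigma_n$ tends to $\Sigma_\gamma$, then $n\xi_n\to\gamma^{*T}A\gamma^*$ and $n\hat\xi\xrightarrow{D}G^TAG$, where $G\sim N(\gamma^*,\Sigma_\gamma)$.

Neither $f_U$ nor $u\mapsto Q_u$ needs to be continuous, so the theorem covers the model in Theorem 1. Part (i) uses (C4) only at the fixed distribution, and so also applies to the efficient estimates of Zeng and Lin (2006) under their conditions.

*3.3 Risk Factor Distribution Unrestricted*

Fix $0<\alpha<1/2$. An interval is *uniformly valid* if its coverage has lower limit at least $1-\alpha$ along every admissible sequence. Our interval combines projection of a confidence set (as in Berger and Boos, 1994) with a switch to a Wald interval (as in Andrews and Cheng, 2012). The switch is governed by the distance over which $\hat\Xi$ is nearly linear.

Let $c_\alpha=\Phi^{-1}(1-\alpha/2)$ and $\bar\Phi=1-\Phi$. Choose an integer $K_0>\max(3\sqrt k,\,c_\alpha+2)$ such that
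$$\Pr(\chi_k^2>K^2)+\max\{2/K^2,\ 2\bar\Phi(c_\alpha+1/K)\}\le\alpha\quad\text{for all }K\ge K_0. \tag{4}$$
This is possible because the chi-square tail is $o(1/K)$. For $v\in\mathbb R^k$, put
$$\eta(v)=\hat\eta+n^{-1/2}\hat\Sigma^{1/2}v,\qquad D(v)=\hat\Xi(\eta(v))-\hat\xi,\qquad s(v)=n^{-1/2}\hat\sigma(\eta(v)).$$
The projection half-width is
$$b_1=\sup_{|v|\le K_0}\{|D(v)|+K_0s(v)\}+\frac{5K_0^2}{n\,\mathbb U_nB_{\hat\eta}} .$$

Let $\dot D$ have components $\{D(e_j)-D(-e_j)\}/2$, where the $e_j$ are the coordinate vectors, and let $S^2=|\dot D|^2+s(0)^2$. An integer $K\in[K_0,\log n]$ is *accepted* if
$$\mathbb U_nI(|\hat\beta^Tx_{ij}|\le n^{-1/3})\le n^{-1/4},\qquad S\log n\ge\frac{|\hat\gamma|}{\sqrt n}+\frac1n,\qquad \sup_{|v|\le5K}|D(v)-\dot D^Tv|\le\frac SK . \tag{5}$$
The first two conditions ensure that the sampling noise in $D$ is negligible, and the third that $D$ is nearly linear. Let $\hat K$ be the largest accepted integer, and set
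$$b_2=\frac{c_\alpha+4/\hat K}{1-3\sqrt k/\hat K}\,S,\qquad \mathcal I_n=\hat\xi\pm\min(b_1,b_2),$$
with $b_2=\infty$ if no integer is accepted.

The benchmark for length is a local modulus of continuity, of the kind used by Donoho and Liu (1991) and Low (1997):
$$\omega_n(K)=\sup_{|\eta-\eta_n|\le K/\sqrt n}\big\{|\Xi(\eta)-\xi_n|+n^{-1/2}\sigma(\eta)\big\}.$$

**Theorem 3:**
(i) The interval $\mathcal I_n$ is uniformly valid.

(ii) Take any admissible sequence and any $r_n\ge\xi_nn^{-1/2}+n^{-1}$. Along that sequence, the following are equivalent:

- (a) $\omega_n(K)=O(r_n)$ for every $K$;
- (b) both $\hat\xi-\xi_n$ and the length of $\mathcal I_n$ are $O_p(r_n)$;
- (c) some uniformly valid interval has length $O_p(r_n)$.

(iii) Under the conditions of Theorem 2(ii), $nS^2/V_n\xrightarrow{p}1$ and $\mathcal I_n$ has length $2c_\alpha(V_n/n)^{1/2}\{1+o_p(1)\}$. If the distribution is fixed and $\hat\eta$ is efficient, this constant is optimal: for no $\varepsilon>0$ does a uniformly valid interval have length below $2(1-\varepsilon)c_\alpha(V/n)^{1/2}$ with probability tending to one.

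The rate can be made explicit through the probability of a near tie in the conventional index,
$$\lambda(t)=\Pr(|U_{12}|\le t),\qquad \varrho_n=(|\gamma_n|+n^{-1/2})\,\lambda(n^{-1/2}).$$

**Theorem 4:**
(i) Along every admissible sequence, $\hat\xi-\xi_n$ and the length of $\mathcal I_n$ are $O_p(\varrho_n)$.

(ii) Let $U=\beta_1X^{(1)}$, for any real $\beta_1$ and any bounded nonconstant $X^{(1)}$. One can add a conventional factor with coefficient zero and a scalar new factor so that the following holds for every bounded sequence $\gamma_n\ge0$. If a uniformly valid interval has length $O_p(r_n)$, then $\varrho_n=O(r_n)$.

(iii) For a fixed distribution of $U$, the sequence $n^{1/2}\lambda(n^{-1/2})$ is bounded if $U$ has a square integrable density, and tends to infinity otherwise.

Thus no weaker condition on the distribution of $U$ can replace square integrability and still guarantee root-$n$ inference.

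## 4 Examples

*Standard models.* The weight $\rho(r,r)$ in the matrix $A$ is:

- Proportional hazards: $\{1-\bar F(r)^2\}/2$.
- Proportional odds: $\{1-\bar F(r)^3\}/3$.
- Generalized probit: $f(r)\bar\Phi(r)+2\int_{-\infty}^rf^2$.

*Categorical conventional factors.* Suppose $X$ takes finitely many values with distinct indices. This case arises when only performance status and metastatic site are retained. The sign in (1) is then locally constant in $\beta$, so $\Xi$ is locally Lipschitz and $\mathcal I_n$ has length $O_p(n^{-1/2})$. Tied pairs contribute an amount of order $E\{|\gamma^TZ_{12}|I(X_{12}=0)\}$ to $\Xi$. Unless $Z$ is a function of $X$, the rate $n^{-1/2}$ is therefore optimal even at $\gamma=0$, in contrast to the rate $n^{-1}$ in Theorem 2(iii).

*A skewed conventional marker.* If $U$ has density $au^{a-1}$ on $(0,1)$ with $0<a<1/2$, then $\lambda(t)$ is of order $t^{2a}$. For fixed $\gamma>0$, the optimal length in the model of Theorem 4(ii) is $n^{-a}$. A continuous conventional factor is therefore not enough for root-$n$ inference.

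*Conventional factors with no effect.* Let $\beta=0$ and $\gamma>0$, so that $\lambda\equiv1$. In the model of Theorem 4(ii), no uniformly valid interval shrinks to a point. If instead $X$ and $Z$ are independent, then $\kappa^{[P]}=\frac12+O(|\beta|)$ near $\beta=0$, and $\mathcal I_n$ has length $O_p(n^{-1/2})$. The analyst does not need to know which case holds.

## 5 Discussion

The accuracy with which the impact can be determined depends on the size of the new coefficients and on how often the conventional index nearly ties. The estimate (2) and the interval $\mathcal I_n$ adapt to both. Under proportional hazards, with censoring allowed to depend on the risk factors, the same interval is uniformly valid, optimal in rate in the sense of Theorem 3(ii), and optimal in constant at regular distributions.

Some limitations remain. Theorem 3(ii) does not address relative errors below $n^{-1/2}$ or absolute errors below $n^{-1}$. Outside proportional hazards, the estimate for which we verify (C4) uniformly is not efficient, so it yields the optimal rate but not necessarily the optimal constant. The constants in $\mathcal I_n$ were chosen to simplify the proof. They are likely to be conservative in moderate samples, and we have not studied them numerically. Finally, as in the main theorem of Heller and Devlin, the enhanced model must be correct and its error distribution known.

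---

# Supplementary Material

## S1 Notation and regularity conditions

**(C1)** The density $f$ is positive and absolutely continuous, with $\int f'^2/f<\infty$; in particular, it is bounded. The function $m$ is continuous and strictly increasing on $(0,\tau]$, with $m(0+)=-\infty$.

**(C2)** The risk factors lie in a fixed bounded set. We observe independent copies of $W$, $Y=\min(T,C,\tau)$ and the event indicator, where $C$ is independent of $T$ given $W$. All results also hold within the *independent censoring* submodel, where $C$ is independent of $(T,W)$ and has no atoms in $[0,\tau)$.

**(C3)** A sequence $P_n$ is admissible if $\eta_n$ is bounded, and both the smallest eigenvalue of $EWW^T$ and $\inf_w\Pr(C\ge\tau\mid W=w)$ are bounded away from zero.

**(C4)** Along every admissible sequence, $\hat\eta-\eta_n=n^{-1}\sum_i\phi_i+o_p(n^{-1/2})$, where $E(\phi\mid W)=0$ and $|\phi|^2$ is uniformly integrable. The eigenvalues of $\Sigma_n=\operatorname{Var}\phi$ are bounded away from zero, and $\hat\Sigma-\Sigma_n\xrightarrow{p}0$.

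The letter $c$ denotes a positive constant that may change between uses, and $\lesssim$ denotes inequality up to such a constant. Constants do not depend on $n$. We write $\sigma=\sigma(\eta_n)$ and $\bar\psi=n^{-1}\sum_i\psi_{\eta_n}(W_i)$.

On bounded parameter sets, $B_\eta$ is bounded away from zero and $\rho$ is bounded above and below. We have $0\le H_\eta\le B_\eta\le1$. Also, $H_\eta\ne0$ implies that $|U_{12}|$ and $|R_{12}|$ are at most $|\gamma^TZ_{12}|$. Hence $H_\eta$, $\Xi(\eta)$ and $|\psi_\eta|$ are all $\lesssim|\gamma|$.

***Lemma 1.*** *Let $P_n$ be admissible with risk factor distribution $Q_n$. Let $v_n$ be bounded, and let $j_n(W)$ satisfy $Ej_n=0$, $|j_n|\le1/2$ and $nEj_n^2=O(1)$. For $u\in[0,1]$, form $P_n^u$ by changing the parameter to $\eta_n+uv_n/\sqrt n$ and the risk factor distribution to $(1+uj_n)dQ_n$. Here $M$ is changed by adding a constant to $m$, and the censoring distribution is unchanged. Then $P_n^u$ is admissible, and its $n$-fold product is contiguous to that of $P_n$. If a uniformly valid interval has length $O_p(r_n)$ under $P_n$, the impacts under $P_n^1$ and $P_n$ differ by $O(r_n)$.*

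*Proof:* Admissibility is immediate. The change in $Q_n$ has a likelihood ratio with bounded second moment $(1+u^2Ej_n^2)^n$. The change in $\eta$ shifts each $\epsilon_i$ by $-uv_n^TW_i/\sqrt n$. For a density with finite Fisher information, shifts that are uniformly $O(n^{-1/2})$ give contiguous alternatives (Hájek and Šidák, 1967, Section VI.2). This holds for every sequence of risk factor values, and hence unconditionally.

The squared Hellinger distance between $P_n^u$ and $P_n^{u'}$ is $\lesssim|u-u'|^2/n$. The total variation distance between their products is therefore $\lesssim|u-u'|$. Choose a fixed finite grid on $[0,1]$ so that this distance is at most $(1-2\alpha)/2$ for neighboring points.

At a grid point, the interval contains both its own impact and that of its neighbor with probability at least $(1-2\alpha)/2-o(1)$. By contiguity its length there is $O_p(r_n)$. Neighboring impacts thus differ by $O(r_n)$, and summing over the grid completes the proof. ∎

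***Lemma 2.*** *Condition (C4) holds in each of the following cases.*

*(a) Proportional hazards, with the partial likelihood estimate and $\hat M$ the logarithm of the Breslow estimate at $\tau$. This $\hat\eta$ is efficient.*

*(b) Any $f$ satisfying (C1), with independent censoring, and $\hat\eta$ solving*
$$\sum_iw_i\{I(y_i\ge\tau)/\hat G_C(\tau)-\bar F(\eta^Tw_i)\}=0,$$
*where $\hat G_C$ is the Kaplan–Meier estimate of $G_C(u)=\Pr(C\ge u)$ (compare Cheng et al., 1997).*

*Proof:* We check that the usual martingale expansions hold along sequences.

(a) Let $\tilde W=(X,Z)$, $b=(\beta,\gamma)$ and $\Lambda=e^m$, and let $\mathcal M$ be the event martingale. Put $s_0(u)=E\{I(Y\ge u)e^{b^T\tilde W}\}$, and let $\bar w(u)$ be the correspondingly weighted mean of $\tilde W$.

By (C3), $\Pr(Y\ge\tau\mid W)\ge c$. Hence $s_0\ge c$, and the information matrix satisfies $J\ge c\operatorname{Var}\tilde W$. The risk set averages and their derivatives in $b$ are indexed by fixed bounded VC classes, so they converge at rate $n^{-1/2}$ uniformly in time, in bounded $b$, and in the distribution. Finally, $\Lambda(\tau)=e^M$ is bounded above and below.

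As in Andersen and Gill (1982), Lenglart's inequality allows the risk set averages in the martingale integrals to be replaced by their means, at cost $o_p(n^{-1/2})$. Concavity and a Taylor expansion then give
$$\phi_b=J^{-1}\int_0^\tau(\tilde W-\bar w)\,d\mathcal M,\qquad \phi_M=e^{-M}\Big\{\int_0^\tau\frac{d\mathcal M}{s_0}-\phi_b^T\int_0^\tau\bar w\,d\Lambda\Big\}.$$
Each component is a score for a perturbation of $(b,\Lambda)$, which proves efficiency.

(b) The estimating function is the gradient of a convex function. The eigenvalues of its normalized Hessian are bounded below on bounded parameter sets, with probability tending to one. Let $\mathcal M^C$ be the censoring martingale. Since $\Pr(Y\ge\tau)\ge c$, the martingale representation of $\hat G_C/G_C-1$ and Lenglart's inequality give, with $J=E\{f(R)WW^T\}$,
$$\phi=-J^{-1}\Big[W\Big\{\frac{I(Y\ge\tau)}{G_C(\tau)}-\bar F(R)\Big\}+E\{W\bar F(R)\}\int_{[0,\tau)}\frac{d\mathcal M^C(u)}{\Pr(Y\ge u)}\Big].$$

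In both cases $\phi$ is uniformly bounded and has mean zero given $W$. Its plug-in version converges uniformly, so its empirical covariance is a consistent $\hat\Sigma$.

Suppose $v_n^T\Sigma_nv_n\to0$ along a subsequence, with $|v_n|=1$. Then $\sqrt n\,v_n^T(\hat\eta-\eta_n)\xrightarrow{p}0$, and by contiguity the same holds at the parameter $\eta_n+v_n/\sqrt n$. But the expansion at that parameter makes this quantity one plus an asymptotically centered normal variable, a contradiction. ∎

## S2 Bounds for the pairwise averages

The first bound is an elementary inequality of the type studied by Alon and Yuster (1995). Let $N_i=\lfloor U_i/t\rfloor$. By the Cauchy–Schwarz inequality, $\Pr(N_1-N_2=j)\le\Pr(N_1=N_2)\le\lambda(t)$ for every integer $j$. Hence, for any interval $\mathcal A$ of length $\ell$,
$$\Pr(U_{12}\in\mathcal A)\le(\ell/t+3)\lambda(t). \tag{S.1}$$
Taking $\mathcal A$ to be the whole range of $U_{12}$ shows that $t\lesssim\lambda(t)$ for $t\le1$.

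***Lemma 3.*** *Along an admissible sequence,*
$$\hat\Xi(\eta_n)-\xi_n=\bar\psi+O_p(|\gamma_n|/n),\qquad \hat\sigma(\eta_n)-\sigma=O_p(|\gamma_n|/\sqrt n),$$
$$\limsup\Pr\Big\{|\hat\Xi(\eta_n)-\xi_n|>\frac{K_0\hat\sigma(\eta_n)}{\sqrt n}+\frac{5K_0^2}{n\,\mathbb U_nB_{\hat\eta}}\Big\}\le\frac2{K_0^2}.$$

*Proof:* Suppress $\eta_n$. Let $L=(H-\xi_nB)/EB$ and $\ell=\sup|L|$, so that $\ell\le1/EB$ and $\ell\lesssim|\gamma_n|$. Then $\hat\Xi-\xi_n=\{1+O_p(n^{-1/2})\}\mathbb U_nL$. By Hoeffding's decomposition, $\mathbb U_nL-\bar\psi$ has second moment at most $2\ell^2/\{n(n-1)\}$. This proves the first claim.

Let $\tilde\psi_i=2(n-1)^{-1}\sum_{j\ne i}L(W_i,W_j)$, and let $\|\cdot\|_n$ be the empirical $L^2$ norm. Conditioning on $W_i$ gives $E\|\tilde\psi-\psi\|_n^2\le4\ell^2/(n-1)$. If $\sigma>0$, then
$$E(\|\psi\|_n-\sigma)^2\le E\psi^4/(n\sigma^2)\le4\ell^2/n,$$
and the final bound is trivial if $\sigma=0$. It follows that
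$$|\hat\sigma-\sigma|\le\Delta+O_p(\sigma/\sqrt n+\ell/n),\qquad E\Delta^2\le16\ell^2/(n-1).$$
This proves the second claim.

Fix $K<K_0$. By Chebyshev's inequality, with probability at least $1-2/K^2$,
$$|\mathbb U_nL|\le K\{\sigma/\sqrt n+\sqrt2\,\ell/(n-1)\}\quad\text{and}\quad\Delta\le4K\ell/\sqrt{n-1}.$$
Combine these bounds, use $4K_0^2+\sqrt2K_0<5K_0^2$, and let $K\uparrow K_0$. ∎

A class of functions is *Euclidean* for an envelope $F$ if its $L^1(\mu)$ covering numbers at radius $\varepsilon\int F\,d\mu$ are at most $c\varepsilon^{-c}$, for all finite measures $\mu$ and $0<\varepsilon\le1$. The analogous $L^2$ bound then follows. We use these standard facts (Nolan and Pollard, 1987; Pakes and Pollard, 1989; van der Vaart and Wellner, 1996, Sections 2.6 and 2.14):

- VC-subgraph classes are Euclidean for every envelope. Lipschitz parametric classes are Euclidean, as are sums and products of Euclidean classes.
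- Over a Euclidean class, the expected supremum of a centered average, or of a centered U-statistic of order two, is $\lesssim n^{-1/2}\|F\|_2$.
- For the degenerate part of the U-statistic, the bound is $n^{-1}\|F\|_2$.

***Lemma 4.*** *Take an admissible sequence and $n^{-1/2}\lesssim t\to0$. Put $\Gamma=|\gamma_n|+t$. With suprema over $|\eta-\eta_n|\le t$,*
$$\sup|\Xi(\eta)-\xi_n|\lesssim\Gamma\lambda(t), \tag{S.2}$$
$$\sup\big\{|\hat\Xi(\eta)-\Xi(\eta)-\bar\psi|+n^{-1/2}|\hat\sigma(\eta)-\sigma|\big\}=O_p\big(\Gamma\sqrt{\lambda(t)/n}\big). \tag{S.3}$$
*If $t=K/\sqrt n$ with $K$ fixed, then also*
$$\sup\big\{|\hat\Xi(\eta)-\xi_n|+n^{-1/2}\hat\sigma(\eta)\big\}=O_p\big(\omega_n(\sqrt pK)+\xi_nn^{-1/2}+n^{-1}\big). \tag{S.4}$$

*Proof:* Write $H(\eta;e)=\frac12(|d_\eta|-e\,d_\eta)$ and $e_\beta=\operatorname{sgn}(\beta^TX_{12})$. Then
$$H_\eta-H_{\eta_n}=\{H(\eta;e_\beta)-H(\eta_n;e_\beta)\}-\tfrac12d_{\eta_n}(e_\beta-e_{\beta_n}). \tag{S.5}$$
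The first term is built from Lipschitz increments and a VC class, so it is Euclidean for the envelope $ct$, with constants free of $t$. It vanishes when $|U_{12}|>c\Gamma$, because all the indices involved then order the pair in the same way. The second term ranges over a VC-subgraph class. It vanishes unless $|U_{12}|\le ct$, in which case $|d_{\eta_n}|\lesssim\Gamma$. The increments are therefore Euclidean for
$$F=ct\,I(|U_{12}|\le c\Gamma)+c\Gamma\,I(|U_{12}|\le ct).$$
By (S.1), $EF\lesssim\Gamma\lambda(t)$ and $EF^2\lesssim\Gamma^2\lambda(t)$. Since $|B_\eta-B_{\eta_n}|\lesssim t\lesssim\lambda(t)$ and $\Xi(\eta)\lesssim\Gamma$, (S.2) follows.

• For (S.3), write $\hat\Xi(\eta)-\Xi(\eta)=\mathbb U_n\{H_\eta-\Xi(\eta)B_\eta\}/\mathbb U_nB_\eta$. The numerator differs from its value at $\eta_n$ by
$$(\mathbb U_n-E)(H_\eta-H_{\eta_n})-\Xi(\eta)(\mathbb U_n-E)(B_\eta-B_{\eta_n})-\{\Xi(\eta)-\xi_n\}(\mathbb U_n-E)B_{\eta_n}.$$
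This is uniformly $O_p(\Gamma\sqrt{\lambda(t)/n})$. The numerator at $\eta_n$ is $O_p(\Gamma/\sqrt n)$, and the denominator changes by $O(t)$. The triangle and Jensen inequalities give
$$|\hat\sigma(\eta)-\hat\sigma(\eta_n)|\lesssim(\mathbb U_nF^2)^{1/2}+\Gamma t .$$
Lemma 3 now yields (S.3).

• For (S.4) we need an envelope controlled by the modulus. Let $\beta^{(j)}$ be the $2^p$ vertices of the cube $\beta_n+[-t,t]^p$, and let $\eta^{(j)}=(\beta^{(j)},\gamma_n,M_n)$. A linear function attains its extremes at vertices, and $H(\eta_n;e)$ is affine in $e$. Hence $H(\eta_n;e_\beta)\le\max_jH(\eta_n;e_{\beta^{(j)}})$. By (S.5), the class $\{H_\eta\}$ is Euclidean for
$$\bar H=\sum_jH_{\eta^{(j)}}+ct .$$

Let $\bar H_1(w)=E(\bar H\mid W_1=w)$, and define $H_{\eta,1}$ in the same way. For any finite measure $\mu$,
$$\int(H_{\eta,1}-H_{\eta',1})^2d\mu\le\iint|H_\eta-H_{\eta'}|(w,w')\,\bar H_1(w)\,d\mu(w)\,dQ_n(w').$$
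Under the measure on the right, $\bar H$ has integral $\int\bar H_1^2d\mu$. An $L^1$ cover for that measure thus shows that $\{H_{\eta,1}\}$ has polynomial $L^2$ covering numbers relative to $\bar H_1$. Hoeffding's decomposition gives
$$\sup|(\mathbb U_n-E)H_\eta|=O_p(n^{-1/2}\|\bar H_1\|_2+n^{-1}).$$

The same bound holds for $\sup|\hat\Xi-\Xi|$, because $\Xi(\eta)\lesssim\|\bar H_1\|_2$. It also holds for $n^{-1/2}\sup\hat\sigma$. Indeed, $\sup\hat\sigma$ is at most a constant times the empirical norm of the row means of $\bar H$, whose expected square is at most $\|\bar H_1\|_2^2+c/n$.

Finally, the definition of $\psi_\eta$ gives $\|H_{\eta,1}\|_2\le\sigma(\eta)+\Xi(\eta)$. Hence $\|\bar H_1\|_2\lesssim\sqrt n\,\omega_n(\sqrt pK)+\xi_n+t$, and (S.4) follows. ∎

## S3 Derivation of Theorems 1 and 2

***Theorem 1***

*Proof:* Let $X$ have density $\varepsilon$ on $[-1,0)$ and $1-\varepsilon$ on $[0,1]$, where $0<\varepsilon<1/2$ is chosen below. Let $\mu(x)=\Pr(Z=1\mid X=x)$ equal $1/3$ for $x<0$ and $2/3$ otherwise.

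The first term of $\hat\xi_h$ is $\kappa+O_p(n^{-1/2})$. Apart from a negligible number of ties, its symmetrized summand is $(B_{\hat\eta}+|d_{\hat\eta}|)/4$, which is Lipschitz in $\hat\eta$.

The empirical distribution function of $X$ has uniform error $O_p(n^{-1/2})=o_p(h)$. Hence sums $(nh)^{-1}\sum_l\varphi(x_l)$ are within $o_p(1)$ of their means, uniformly over functions $\varphi$ with a given bound on their total variation. With probability tending to one, the kernel denominators are therefore of exact order $nh$, and both $\sum_i\varpi_{il}$ and $\sum_l\varpi_{il}x_{il}^2/h^2$ are uniformly bounded. The last bound controls the derivative of $\hat\mu_i=\sum_l\varpi_{il}z_l$ with respect to $\hat\beta$. We may thus replace $\hat\eta$ by $\eta$ at cost $O_p(n^{-1/2})$.

Let $\Theta(x,x';z,z')$ be the extension of $I(x>x')\,\theta(M+x+z,M+x'+z')$ from binary $z,z'$ that is affine in each of them. The kernel part of $\hat\pi\hat\xi_h$, which enters with a minus sign, is $\mathbb U_n\Theta(x_i,x_j;\hat\mu_i,\hat\mu_j)$. With $\Delta_i=\hat\mu_i-\mu(x_i)$, it equals
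$$\pi\kappa^{[P]}+\frac1n\sum_i\ell_{i}\Delta_i+O\Big\{\Big(\frac1n\sum_i|\Delta_i|\Big)^2\Big\}+O_p(n^{-1/2}). \tag{S.6}$$
The coefficients $\ell_i$ are bounded and depend only on $x_1,\dots,x_n$. By Hoeffding's inequality, they are uniformly within $o_p(1)$ of $\ell(x_i)$, where
$$\ell(x)=E\{\partial_z\Theta(x,X;\cdot,\mu(X))+\partial_{z'}\Theta(X,x;\mu(X),\cdot)\}$$
is continuous. Since $\theta$ is strictly decreasing in its second argument, $\ell(0)\le\varepsilon-c(1-\varepsilon)$, with $c$ free of $\varepsilon$. Fix $\varepsilon$ so that $\ell(0)<0$.

Split $\Delta_i$ into its conditional mean $\bar\Delta_i$ given $x_1,\dots,x_n$ and a centered part. The centered part has conditional variance $O\{1/(nh)\}$. It contributes $O_p(n^{-1/2})$ to the linear term in (S.6), because the sums $\sum_i\varpi_{il}$ are bounded. Only observations on the opposite side of zero contribute to $\bar\Delta_i$, so $|\bar\Delta_i|\lesssim\exp(-x_i^2/4h^2)$. The quadratic term in (S.6) is therefore $O_p\{h^2+1/(nh)\}=o_p(h)$.

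Replacing the kernel sums in $\bar\Delta_i$ by their means gives
$$\frac1{nh}\sum_i\ell_i\bar\Delta_i\ \xrightarrow{p}\ \frac{\ell(0)\varepsilon(1-\varepsilon)}3\int_0^\infty\Big\{\frac{\bar\Phi}{(1-\varepsilon)\bar\Phi+\varepsilon\Phi}-\frac{\bar\Phi}{\varepsilon\bar\Phi+(1-\varepsilon)\Phi}\Big\}(u)\,du .$$
The second denominator exceeds the first by $(1-2\varepsilon)(\Phi-\bar\Phi)>0$, so the limit is negative. Thus $(\hat\xi_h-\xi)/h$ converges in probability to a positive constant, while $n^{1/2}h\to\infty$. ∎

***Lemma 5.*** *Suppose $\int f_U^2<\infty$ and $0<t_n\to0$. Let $\varphi_n(w_1,w_2,s)$ be uniformly bounded and vanish for $|s|>c$. Suppose that for $(\nu\times ds)$-almost every $y$, $\varphi_n(y_n)\to\varphi(y)$ whenever $y_n\to y$. Then*
$$t_n^{-1}E\varphi_n(W_1,W_2,U_{12}/t_n)\to\iint\varphi\,ds\,d\nu .$$

*Proof:* First take a fixed continuous product $\varphi^{(1)}(w_1)\varphi^{(2)}(w_2)\varphi^{(3)}(s)$ with compact support. Put $F_j(u)=f_U(u)\int\varphi^{(j)}dQ_u$, which is in $L^2$. The left side equals
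$$\int\varphi^{(3)}(s)\int F_1(u+t_ns)F_2(u)\,du\,ds .$$
It has the stated limit because translation is continuous in $L^2$. By the Stone–Weierstrass theorem, the rescaled laws of $(W_1,W_2,U_{12}/t_n)$, restricted to $|s|\le c+1$, converge weakly to $\nu\times ds$. The extended continuous mapping theorem completes the proof. ∎

***Theorem 2***

*Proof:* The density of $U_{12}$ is at most $\int f_U^2$, so $\lambda(t)\lesssim t$. By (S.3),
$$\hat\xi-\xi_n=\Xi(\hat\eta)-\xi_n+\bar\psi+o_p(a_n).$$
Put $t=n^{-1/2}$. For (3), it suffices to show that for every convergent sequence $v_n\to v=(v_\beta,v_\gamma,v_M)$, with $\eta'=\eta_n+tv_n$,
$$\Xi(\eta')-\xi_n=t\,g_n^Tv_n+t^2v_\gamma^TAv_\gamma+o(a_n). \tag{S.7}$$
We use the identities
$$\tfrac12\int\{\operatorname{sgn}(s+y)-\operatorname{sgn}s\}\,ds=y,\qquad \tfrac12\int(s+y)\{\operatorname{sgn}(s+y)-\operatorname{sgn}s\}\,ds=\tfrac12y^2. \tag{S.8}$$

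• *The gradient for small $\gamma$.* We have $E|\chi|\le\lambda(c|\gamma_n|)\lesssim|\gamma_n|$. Hence $\xi_n\lesssim|\gamma_n|^2$, $\sigma^2\lesssim|\gamma_n|^3$ and $|g_n|\lesssim|\gamma_n|$.

Suppose $\gamma_n\to0$ and $\gamma_n/|\gamma_n|\to e$. When $R_1=R_2$, we have $\nabla d_\eta=\rho\,W_{12}$. Lemma 5 at scale $|\gamma_n|$ and (S.8) give
$$|\gamma_n|^{-1}E(\chi\nabla d_{\eta_n})\to\int\rho\,w_{12}\,e^Tz_{12}\,d\nu .$$
The $\beta$ component cancels the limit of $|\gamma_n|^{-1}\int d_{\eta_n}x_{12}\,d\nu$, and the $M$ component is zero. Thus
$$g_n=(0,\,2A\gamma_n,\,0)+o(|\gamma_n|). \tag{S.9}$$

By passing to subsequences, it remains to prove (S.7) in two cases.

• *Case $\gamma_n/t\to\gamma^*$.* Apply Lemma 5 at scale $t$ to $H_{\eta'}/t$. The limiting integrand is
$$\tfrac12\rho\,(s'+y)\{\operatorname{sgn}(s'+y)-\operatorname{sgn}s'\},\qquad s'=s+v_\beta^Tx_{12},\quad y=(\gamma^*+v_\gamma)^Tz_{12}.$$
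By (S.8), $n\,\Xi(\eta')\to(\gamma^*+v_\gamma)^TA(\gamma^*+v_\gamma)$. Subtract the same limit with $v=0$ and use (S.9) to obtain (S.7).

• *Case $|\gamma_n|/t\to\infty$ and $\gamma_n/|\gamma_n|\to e$.* In the notation of Lemma 4,
$$H_{\eta'}-H_{\eta_n}=\{H(\eta';e_{\beta_n})-H(\eta_n;e_{\beta_n})\}-\tfrac12d_{\eta'}(e_{\beta'}-e_{\beta_n}). \tag{S.10}$$
Where the last term is nonzero, $U_{12}=O(t)$, so $d_{\eta'}/|\gamma_n|\to\rho\,e^Tz_{12}$. By Lemma 5 and (S.8), its expectation is
$$-t\,v_\beta^T\int d_{\eta_n}x_{12}\,d\nu+o(t|\gamma_n|).$$

The term in braces, and $\chi$, vanish outside an event of probability $O(|\gamma_n|)$. When $|R_{12}|>ct$, that term equals $t\chi\nabla d_{\eta_n}^Tv_n+o(t)$ uniformly, and it is always $O(t)$. Moreover, $\Pr(|R_{12}|\le ct)=o(|\gamma_n|)$. For $\gamma\ne0$ this holds because the limiting index has no atoms. For $\gamma=0$ it follows from Lemma 5 at scale $|\gamma_n|$. The term in braces therefore has expectation $tE(\chi\nabla d_{\eta_n})^Tv_n+o(t|\gamma_n|)$.

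Since $EB_{\eta'}-EB_{\eta_n}=t(E\nabla B_{\eta_n})^Tv_n+o(t)$ and $t^2=o(a_n)$, (S.7) follows. This proves (3).

• *Limit distributions.* The functions $\phi$ and $\psi$ are uncorrelated by (C4), and $|g_n|+|\psi|\lesssim|\gamma_n|$. Lindeberg's theorem gives the normal limits in (i) and (ii), and (S.9) gives the last claim in (ii). In (iii), $\bar\psi=o_p(1/n)$ because $\sigma^2\lesssim|\gamma_n|^3$, so the result follows from the first case above.

• *Efficiency.* Consider a smooth submodel indexed by $u$, with parameter $\eta+uv$ and risk factor distribution $(1+uj)dQ$, where $j$ is bounded and centered. By (S.7) and the $L^2$ continuity of $\eta\mapsto\psi_\eta$, the impact has derivative $g^Tv+E(\psi j)$. Hence $g^T\phi+\psi$ is a gradient of $\xi$. If $\phi$ is the efficient influence function, this gradient lies in the tangent space, since $Q$ is unrestricted. It is then the efficient influence function for $\xi$, and by (3) it is the influence function of $\hat\xi$. ∎

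## S4 Derivation of Theorems 3 and 4

***Theorem 3***

*Proof of (i):* It suffices to prove coverage along a further subsequence of any subsequence. Put
$$\zeta=\sqrt n\,\Sigma_n^{-1/2}(\hat\eta-\eta_n)\xrightarrow{D}N(0,I_k),\qquad \Omega=\Sigma_n^{-1/2}\hat\Sigma^{1/2}\xrightarrow{p}I_k .$$
Then $\eta_n=\eta(v_0)$ with $v_0=-\Omega^{-1}\zeta$, and $|\hat\xi-\xi_n|\le|D(v_0)|+|\hat\Xi(\eta_n)-\xi_n|$. Lemma 3 and (4) give
$$\liminf\Pr\big(|\zeta|\le K_0,\ |\hat\xi-\xi_n|\le b_1\big)\ge1-\alpha. \tag{S.11}$$

Suppose $\lambda(n^{-1/3}/2)>2n^{-1/4}$ along the subsequence. Since $\hat\beta-\beta_n=o_p(n^{-1/3})$, the first condition in (5) fails with probability tending to one. Then $b_2=\infty$, and (S.11) gives coverage. We may therefore assume $\lambda(n^{-1/3}/2)\le2n^{-1/4}$.

Define the nonrandom function $\varphi(u)=\Xi(\eta_n+n^{-1/2}\Sigma_n^{1/2}u)-\xi_n$. Apply (S.3) with $t=cn^{-1/2}\log n$. Its right side is $O_p(a_nn^{-1/8}\log n)$, so uniformly in $|v|\le5\log n$,
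$$D(v)=\varphi(\zeta+\Omega v)-\varphi(\zeta)+o_p\Big(\frac{a_n}{\log^3n}\Big),\qquad s(v)=\frac\sigma{\sqrt n}+o_p\Big(\frac{a_n}{\log^3n}\Big). \tag{S.12}$$
Likewise $\hat\xi-\xi_n=\varphi(\zeta)+\bar\psi+o_p(a_n/\log^3n)$.

Call an integer $K\in[K_0,\log n]$ *good* if there is a vector $g^*$ such that
$$S^*:=(|g^*|^2+\sigma^2/n)^{1/2}\ge\frac{a_n}{\log^2n},\qquad \sup_{|u|\le3K}|\varphi(u)-g^{*T}u|\le\frac{3S^*}K .$$
This property is nonrandom.

• *With probability tending to one, every accepted $K\ge|\zeta|$ is good.* Since $a_n/(|\hat\gamma|n^{-1/2}+n^{-1})=O_p(1)$, acceptance implies $S\ge2a_n/\log^2n$ with probability tending to one. The errors in (S.12) are then $o_p(S/K)$, uniformly in $K$.

For $|u|\le3K$, both $v=\Omega^{-1}(u-\zeta)$ and $v_0$ have norm at most $5K$, and $\varphi(u)=D(v)-D(v_0)+o_p(S/K)$. By (5),
$$|\varphi(u)-\dot D^T\Omega^{-1}u|\le\{2+o_p(1)\}S/K .$$
The vector $g^*=(\Omega^{-1})^T\dot D$ has $S^*=S\{1+o_p(1)\}$, which proves the claim.

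• *If no integer is good*, then $b_2=\infty$ on $\{|\zeta|\le K_0\}$, outside an event of vanishing probability. Coverage follows from (S.11).

• *Otherwise*, let $K^*$ be the largest good integer, with nonrandom $g^*$ and $S^*$. Lindeberg's theorem gives
$$N_n=(g^{*T}\zeta+\bar\psi)/S^*\xrightarrow{D}N(0,1),$$
since $\phi$ and $\psi$ are uncorrelated and $|\psi|/(nS^*)\lesssim n^{-1/2}\log^2n$. Work on the event $|\zeta|\le K^*$. There
$$|\hat\xi-\xi_n|\le S^*\{|N_n|+3/K^*+o_p(1)\}, \tag{S.13}$$
and, uniformly in $|v|\le K_0$,
$$\big|\tfrac12\{D(v)-D(-v)\}-g^{*T}v\big|\le S^*\{3/K^*+o_p(1)\}. \tag{S.14}$$

Taking $v=e_j$ in (S.14) gives $S\ge S^*\{1-3\sqrt k/K^*-o_p(1)\}$. An accepted integer larger than $K^*$ would be good, so $\hat K\le K^*$ whenever $\hat K$ exists. Hence
$$b_2\ge S^*\{c_\alpha+4/K^*-o_p(1)\}.$$
Taking $v$ of length $K_0$ in the direction of $g^*$ gives
$$b_1\ge K_0(|g^*|+\sigma/\sqrt n)-S^*\{3/K^*+o_p(1)\}\ge S^*\{c_\alpha+4/K^*-o_p(1)\},$$
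because $K_0>c_\alpha+2>c_\alpha+7/K^*$.

By (S.13), the probability of noncoverage is at most
$$\Pr(\chi_k^2>K^{*2})+2\bar\Phi(c_\alpha+1/K^*)+o(1),$$
which is at most $\alpha+o(1)$ by (4). ∎

*Proof of (ii):* The ellipsoid defining $b_1$ lies within $O_p(n^{-1/2})$ of $\eta_n$. Thus (a) implies (b) by (S.4). By (i), (b) implies (c).

Assume (c) and fix $K$. Choose $\eta'$ attaining at least half the supremum in $\omega_n(K)$. Lemma 1 with $j_n=0$ gives $|\Xi(\eta')-\xi_n|=O(r_n)$.

If $\sqrt n\,\sigma(\eta')\le2\sup|\psi_{\eta'}|$, then $n^{-1/2}\sigma(\eta')\lesssim1/n\le r_n$. Otherwise take $j_n=\psi_{\eta'}/\{\sqrt n\,\sigma(\eta')\}$. Under $(1+j_n)dQ_n$, the mean of $H_{\eta'}-\Xi(\eta')B_{\eta'}$ is
$$n^{-1/2}\sigma(\eta')\,EB_{\eta'}+O(1/n),$$
and the mean of $B_{\eta'}$ changes by $O(n^{-1/2})$. The impact becomes $\Xi(\eta')+n^{-1/2}\sigma(\eta')+O(1/n)$. Lemma 1 now gives $n^{-1/2}\sigma(\eta')=O(r_n)$, which proves (a). ∎

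*Proof of (iii):* By (S.3) and (S.7), uniformly on bounded sets of $v$,
$$D(v)=n^{-1/2}g_n^T\hat\Sigma^{1/2}v+o_p(a_n),\qquad s(v)=n^{-1/2}\sigma+o_p(a_n).$$
Since $(V_n/n)^{1/2}$ has exact order $a_n$, we obtain $nS^2/V_n\xrightarrow{p}1$. The fraction of near ties in (5) is $O_p(n^{-1/3})$. Every fixed $K\ge K_0$ is therefore accepted with probability tending to one, and $\hat K\xrightarrow{p}\infty$. Hence $b_2/S\xrightarrow{p}c_\alpha$, while $b_1/S\ge K_0-o_p(1)$.

For the lower bound, take $0<\varepsilon<1$. The efficient influence function lies in the tangent space. There is thus a smooth submodel with unit information along which $\xi$ has derivative greater than $(1-\varepsilon/2)V^{1/2}$. Consider its parameter values $\pm u/\sqrt n$, with $u=(1-\varepsilon/2)c_\alpha$. For large $n$, their impacts differ by more than $2(1-\varepsilon)c_\alpha(V/n)^{1/2}$.

By contiguity, an interval as short as the one in the statement would contain both impacts with probability tending to zero. It would then give a test between the two values with both error probabilities at most $\alpha+o(1)$. Local asymptotic normality and the Neyman–Pearson lemma bound the sum of these errors below by $2\bar\Phi(u)-o(1)$. Since $2\bar\Phi(u)>2\alpha$, this is a contradiction. ∎

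***Theorem 4***

*Proof:* Put $t=n^{-1/2}$.

• *Part (i).* By (S.1), (S.2) and $\sigma(\eta)\lesssim|\gamma|$, we have $\omega_n(K)=O(\varrho_n)$ for every $K$. Also $\xi_nt+t^2\lesssim\varrho_n$, because $t\lesssim\lambda(t)$. Apply Theorem 3(ii).

• *Part (ii).* Let $Z$ be uniform on $\{0,1\}$ and $N$ uniform on $\{-1/4,1/4\}$, with $X^{(1)}$, $Z$ and $N$ independent. Set $X=(X^{(1)},Z+N)$ and $\beta=(\beta_1,0)$. For a constant $L\ge4$, put $\gamma'=\gamma_n+Lt$ and compare
$$\eta'=(\beta_1,0,\gamma',M),\qquad \eta''=(\beta_1,t,\gamma'-t,M).$$
Both lie within $O(t)$ of $\eta_n$. Their indices satisfy $R''=R'+tN$ and $U''=U+t(Z+N)$. Decompose $H_{\eta''}-H_{\eta'}$ as in (S.10). For large $n$, the constants below do not depend on $L$.

The term in braces vanishes unless $|U_{12}|\le2\gamma'$. When $|R'_{12}|>t$, its mean over $(N_1,N_2)$ is uniformly $o(t)$, because $EN=0$. Otherwise it is $O(t)$, and $\Pr(|R'_{12}|\le t)\le5\lambda(t)$ by (S.1). Using (S.1) again, its expectation is at most $\{o(\gamma')+ct\}\lambda(t)$ in absolute value.

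The remaining term is $-\frac12d_{\eta''}(\operatorname{sgn}U''_{12}-\operatorname{sgn}U_{12})$. Pairs with $Z_{12}=0$ contribute $O\{t\lambda(t)\}$.

If $Z_{12}=1$, then $U''_{12}-U_{12}\in[t/2,3t/2]$, so the difference of signs is nonnegative. Where it is positive, $R''_{12}\ge\gamma'-2t\ge\gamma'/2$. It is at least one on $\{-t/2\le U_{12}\le0\}$, an event with probability at least $\lambda(t/2)/2\ge\lambda(t)/14$. The case $Z_{12}=-1$ is symmetric. These pairs therefore contribute at most $-c\gamma'\lambda(t)$.

Finally, $EB_{\eta''}-EB_{\eta'}=o(t)$, which changes the ratio in (1) by $o(t\gamma')=o\{\gamma'\lambda(t)\}$. For $L$ large enough,
$$\Xi(\eta')-\Xi(\eta'')\ge c\gamma'\lambda(t)\ge c\varrho_n .$$
By Lemma 1, the left side is $O(r_n)$.

• *Part (iii).* If $\int f_U^2<\infty$, then $\lambda(t)\le2t\int f_U^2$. Conversely, suppose $\lambda(t)/t$ is bounded along a subsequence. The population histogram of $U$ with bin width $t$ has squared $L^2$ norm at most $\lambda(t)/t$. A further subsequence of these histograms converges weakly in $L^2$. They also converge in distribution to the law of $U$, so the weak limit is a square integrable density for $U$. ∎
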